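\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\de{\delta}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\Pb{\mathbf{P}}
\def\ee{\mathbf{e}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\D{\mathsf{D}}
\def\zz{\mathbb{Z}}

\title{Sorting probability of typical Catalan posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Catalan poset $P_n$ has sorting probability
$\de(P_n)\le n^{-21/16+\ve}$ for all but $O(N^{1-\ve})$ integers $n\le N$.
The same holds for the product of any fixed chain of size $d\ge2$ with a chain
of size~$n$, and for these posets we also prove the bound $O(n^{-5/4})$ for every~$n$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{sorting probability} of a poset records how close the best comparison
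of two of its elements comes to a fair coin toss. It is the quantity in the
\emph{$\frac13$--$\frac23$ Conjecture}, which arose in sorting under partial
information. General bounds go back to Linial~\cite{Lin} and to Kahn and
Saks~\cite{KS}; see~\cite{Air,ACPP} for recent progress. Much less is known about
the rate at which it tends to zero in concrete families.

We consider the products of two chains $P_{d,n}:=C_d\times C_n$, where $d\ge 2$
is fixed and $n$ grows. The case $d=2$ is the \emph{Catalan poset} $P_n:=P_{2,n}$.
For a finite poset $P$ with a uniformly random linear extension $L$, put
$$
\de(P)\,:=\,\min_{x\ne y}\,\bigl|\,\Pb[L(x)<L(y)]-\Pb[L(y)<L(x)]\,\bigr|.
$$
Chan, Pak and Panova~\cite{CPP1} proved that $\de(P_n)=O(n^{-5/4})$. Our main result
lowers this bound by a power of $n$, outside a sparse set of values of~$n$.

\begin{thm}\label{t:main}
Fix $d\ge 2$. Uniformly in $N\ge 1$ and $V\ge 1$, we have
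$$
\#\bigl\{n\le N\,:\,\de(P_{d,n})>V\,n^{-21/16}\bigr\}\,=\,O(N/V).
$$
\end{thm}

In particular, for every $0<\ve<1$ the Catalan poset satisfies
$\de(P_n)\le n^{-21/16+\ve}$ for all but $O_\ve(N^{1-\ve})$ integers $n\le N$.
Our second result has no exceptional set. It extends the theorem of~\cite{CPP1}
to any number of rows, with an explicit constant $\gamma_d$ given in~\eqref{eq:gamma}.

\begin{thm}\label{t:all}
Fix $d\ge 2$. Then
$$
\limsup_{n\to\infty}\,n^{5/4}\,\de(P_{d,n})\,\le\,\gamma_d\,<\,\infty
\qquad\text{and}\qquad
\liminf_{n\to\infty}\,n^{3/2}\,\de(P_{d,n})\,<\,\infty.
$$
For the Catalan poset, $\gamma_2<2.42$.
\end{thm}

For $d\ge 3$, the best earlier bound we know of is $O(n^{-1/2})$, a case
of~\cite[Thm~1.2]{CPP2}. For $d=2$, Ekhad and Zeilberger~\cite{EZ} found a short
proof of the weaker bound $O(1/n)$, and we know of no improvement on the
exponent $5/4$, even along a subsequence. It was conjectured
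in~\cite[\S5.4]{CPP1} that $\de(P_n)=o(n^{-5/4})$. Theorem~\ref{t:main} proves this,
with a power saving, along a set of density one. We do \emph{not} prove it for
all~$n$: for $d=2$, the exponent known for every $n$ remains $5/4$
(see~\S\ref{ss:all-n}).

The pairs of cells in the first two rows whose comparison is nearly fair lie
close to an arc of a long thin ellipse. The idea of~\cite{CPP1} is to work at the
top of this arc, where the probability changes slowly, and to use one lattice
line that crosses it there. We use about $n^{1/8}$ such lines. We show that their
crossing points are, on average, nearly pairwise independent modulo~$1$ as $n$
varies, so that one of them is usually very close to a lattice point. This is a
second moment argument, based on van der Corput's method for exponential sums.

\subsection*{Notation}
We view $P_{d,n}$ as the Young diagram with $d$ rows of length $n$, and $L$ as a
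standard Young tableau, in matrix coordinates. We write $A\ll B$ for $A=O(B)$, and
$A\asymp B$ for $A\ll B\ll A$. Implied constants and the constants $C,C_0,C_1,\ldots$
may depend on~$d$. Smooth means $C^\infty$. Finally, $\ee(x):=e^{2\pi ix}$, and
$\|x\|$ is the distance from $x$ to the nearest integer.

\section{Sorting probability via lattice points}\label{s:setup}

As in~\cite{CPP1}, define the \emph{sorting probability function}
$$
R_n(h,z)\,:=\,\Pb\bigl[L(2,h-z)<L(1,h)\bigr],\qquad 1\le z<h\le n,
$$
so that $\de(P_{d,n})\le|2R_n(h,z)-1|$. We state three lemmas here, deduce the
theorems in Section~\ref{s:thms}, and prove the lemmas in Section~\ref{s:lemmas}.

On the cone $0=\xi_1<\xi_2<\dots<\xi_d$, consider the probability density
proportional to $\Delta(\xi)^2e^{-Q(\xi)/2}$, where
$$
\Delta(\xi):=\prod_{i<j}(\xi_j-\xi_i),\qquad
Q(\xi):=\sum_i\xi_i^2-\frac1d\Bigl(\sum_i\xi_i\Bigr)^2.
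$$
The form $Q$ is positive definite on the hyperplane $\xi_1=0$. Let $F$ be the
distribution function of $\xi_2$. It is smooth, and $F'>0$ on $(0,\infty)$.
Define $\mu$ by $F(\mu)=\frac12$, and put
\begin{equation}\label{eq:gamma}
\gamma_d\,:=\,4\sqrt{\mu}\,F'(\mu).
\end{equation}
For $d=2$ we have $F'(r)=r^2e^{-r^2/4}/(2\sqrt\pi)$. Thus $\mu^2/2=2.3659\ldots$
is the median of the $\chi^2$ law with three degrees of freedom, and
$\gamma_2=2.412\ldots$

\begin{lemma}\label{l:smooth}
There is a smooth function $G(t,r,\ve)$, defined for $t\in[\frac13,\frac23]$,
$r\ge 0$ and small $|\ve|$, such that $G(t,r,0)=F\bigl(r/\sqrt{t(1-t)}\bigr)$ and
$$
R_n(h,z)\,=\,G\Bigl(\frac hn,\frac z{\sqrt n},\frac1{\sqrt n}\Bigr)+O(n^{-3/2}),
$$
uniformly for large $n$, $\frac n3\le h\le\frac{2n}3$ and $1\le z<h$.
\end{lemma}

The next lemma describes the level curve $G=\frac12$ near its top. Here $\zeta$ is
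the largest value of $z$ on this curve, and $\frac n2+\eta(\zeta,w)$ is a value of
$h$ at which the curve meets the line $z=\zeta-w$.

\begin{lemma}\label{l:top}
There are constants $a,c>0$ and functions $\cN(u)$, $\Theta(s,u)$, smooth near the
origin, with $\cN(0)=a$ and $\Theta(s,0)=cs+O(s^3)$, such that the following holds. Put
$$
\nu(\zeta):=\zeta^2\cN(1/\zeta),\qquad
\eta(\zeta,w):=\zeta^2\,\Theta\bigl(\sqrt{w/\zeta},\,1/\zeta\bigr).
$$
Suppose that $\zeta$ is large, that $0\le w\le\sqrt\zeta$, and that $n=\nu(\zeta)$ and
$\zeta-w$ are integers. Then, uniformly in $w$,
\begin{equation}\label{eq:top}
\de(P_{d,n})\,\le\,\bigl(2\gamma_d+o(1)\bigr)\,n^{-5/4}\sqrt w\;
\Bigl\|\frac n2+\eta(\zeta,w)\Bigr\|\,+\,O(n^{-3/2}).
\end{equation}
\end{lemma}

Note that $\nu(\zeta)\sim a\zeta^2$ and $\nu'(\zeta)\sim2a\zeta$, so every large integer
$n$ equals $\nu(\zeta)$ for a unique large~$\zeta$. Let $Z$ be a large integer, and put
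$$
W:=Z^{1/4},\qquad I:=\zz\cap\bigl[\nu(Z),\nu(2Z)\bigr),\qquad J:=\zz\cap[W,2W].
$$
Then $|I|\asymp Z^2$ and $|J|\asymp W$. Write each $n\in I$ as $n=\nu(y+\theta)$, with an
integer $y\in[Z,2Z)$ and $0\le\theta<1$. For $j\in J$, define the \emph{crossing point}
$$
X_j(n)\,:=\,\frac n2+\eta(y+\theta,\,j+\theta).
$$
The last lemma expresses the independence of these points modulo~$1$.

\begin{lemma}\label{l:sums}
For $j\in J$ and integers $0<|k|\le2W$, we have
\begin{equation}\label{eq:single}
\sum_{n\in I}\ee\bigl(kX_j(n)\bigr)\,\ll\,Z^2/W.
\end{equation}
For $1\le K\le W$, we have
\begin{equation}\label{eq:double}
\sum_{\substack{j_1,j_2\in J\\ j_1\ne j_2}}\ \sum_{0<|k_1|,|k_2|\le K}\,
\biggl|\sum_{n\in I}\ee\bigl(k_1X_{j_1}(n)+k_2X_{j_2}(n)\bigr)\biggr|\,\ll\,Z^2KW.
\end{equation}
\end{lemma}

\section{Proof of the theorems}\label{s:thms}

\subsection{Proof of Theorem~\ref{t:all}}
Given a large $n=\nu(\zeta)$, apply~\eqref{eq:top} with $w=\zeta-\lfloor\zeta\rfloor$.
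Since $w<1$ and $\|\cdot\|\le\frac12$, the first claim follows. For the second, let $z$ be
a large integer and take $n=\lceil\nu(z)\rceil=\nu(\zeta)$. Then
$0\le w:=\zeta-z\ll1/z\ll n^{-1/2}$, and~\eqref{eq:top} gives
$\de(P_{d,n})\ll n^{-3/2}$. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Let $K$ be an integer with $3\le K\le W$. Selberg's minorant
(see~\cite[Ch.~1]{Mon}) is a real trigonometric polynomial
$\psi(x)=\sum_{|k|\le K}c_k\,\ee(kx)$ that lies below the indicator function of
$\{\|x\|\le1/K\}$ and has mean $\frac2K-\frac1{K+1}$. Hence $c_0\ge1/K$, and
$|c_k|\le3/K$ for all $k$. Put
$$
\psi_0:=\psi-c_0,\qquad Y(n):=\sum_{j\in J}\psi_0\bigl(X_j(n)\bigr).
$$
The polynomial $\psi_0^2$ has degree at most $2K$ and coefficients $O(1/K)$. We expand
$Y(n)^2$, and use~\eqref{eq:single} for the terms with $j_1=j_2$
and~\eqref{eq:double} for the others. This gives
$$
\sum_{n\in I}Y(n)^2\,\ll\,W\Bigl(\frac{Z^2}K+\frac{Z^2}W\Bigr)+\frac{Z^2KW}{K^2}
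\,\ll\,\frac{Z^2W}K.
$$
If $\|X_j(n)\|>1/K$ for all $j\in J$, then $Y(n)\le-|J|/K$. Therefore only
$O(Z^2K/W)$ integers $n\in I$ have this property. For each of the others, we
apply~\eqref{eq:top} with $w=j+\theta$ and a suitable $j\in J$. Since
$W^{1/2}\asymp n^{1/16}$, we obtain
\begin{equation}\label{eq:good}
\de(P_{d,n})\,\le\,C_1\,\frac WK\,n^{-21/16}.
\end{equation}

We claim that $\de(P_{d,n})>Vn^{-21/16}$ for only $O(Z^2/V)$ integers $n\in I$. This is
trivial for $V\le2C_1$. By Theorem~\ref{t:all}, there are no such $n$ when
$V\ge C_2W^{1/2}$. In the remaining range, $K:=\lceil C_1W/V\rceil$ satisfies
$3\le K\le W$ and $K\asymp W/V$, so the claim follows from~\eqref{eq:good}.

Now sum over all large powers of two $Z$ with $\nu(Z)\le N$. The total is $O(N/V)$.
This leaves out a bounded set of integers $n$. As $\de\le1$, these are counted in the
theorem only when $V=O(1)$, so they also contribute $O(N/V)$. \qed

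\section{Proof of lemmas}\label{s:lemmas}

\subsection{Preliminaries}
Let $\la$ be a partition with at most $d$ parts, and put $\ell_i=\la_i+d-i$. By the
Frobenius formula, the number of standard Young tableaux of shape $\la$ is
\begin{equation}\label{eq:frob}
f^\la\,=\,\frac{|\la|!}{\ell_1!\cdots\ell_d!}\,\prod_{i<j}(\ell_i-\ell_j).
\end{equation}
We also need three classical estimates of van der Corput.

\begin{lemma}[{\cite[Thms~5.9 and~5.11]{Tit}, \cite[Lemma~3.6]{GK}}]\label{l:vdc}
Let $f$ be a smooth real function on an interval $A$ of length at most $M$, where
$M\ge1$. Let $\Sigma:=\sum_{n\in A\cap\zz}\ee(f(n))$.
\begin{enumerate}
\item[(i)] If $|f''|\asymp\La$ on $A$, then $\Sigma\ll M\La^{1/2}+\La^{-1/2}$.
\item[(ii)] If $|f'''|\asymp\La$ on $A$, then $\Sigma\ll M\La^{1/6}+M^{1/2}\La^{-1/6}$.
\item[(iii)] If $|f''|\asymp\La$, $f'''\ll\La/M$ and $f^{(4)}\ll\La/M^2$ on $A$, then
$$
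\Sigma\,=\sum_{m\in f'(A)\cap\zz}\frac{\ee\bigl(f(x_m)-mx_m\pm\frac18\bigr)}{|f''(x_m)|^{1/2}}
\,+\,O\bigl(\La^{-1/2}+\log(2+M\La)\bigr),
$$
where $f'(x_m)=m$ and the sign is that of $f''$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{l:smooth}}
Put $t=h/n$ and $\ve=n^{-1/2}$. Let $\la$ be the shape formed by the entries smaller
than $L(1,h)$, so that $\la_1=h-1$. The larger entries form, after a rotation, the shape
$\bar\la=(n-\la_d,\ldots,n-\la_2,n-h)$. Thus $\la$ occurs with probability
$f^\la f^{\bar\la}/f^{(n^d)}$. Let
$$
x_i:=\la_1-\la_i+i-1,\qquad\text{so that}\qquad 0=x_1<x_2<\dots<x_d.
$$
The event $L(2,h-z)<L(1,h)$ says that $\la_2\ge h-z$, that is, $x_2\le z$.

We first discard the tail. By Hoeffding's inequality,
$$
f^\la\,\le\,\binom{|\la|}{\la_1,\ldots,\la_d}\,\le\,
d^{|\la|}\exp\Bigl(-\frac{(\la_1-\la_d)^2}{2|\la|}\Bigr).
$$
Also $f^{\bar\la}\le d^{|\bar\la|}$, and $f^{(n^d)}\gg d^{dn}n^{-C}$
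by~\eqref{eq:frob} and Stirling's formula. There are at most $n^d$ shapes, so
$\Pb[x_d>n^{0.51}]\ll n^{-10}$.

Now assume $x_d\le n^{0.51}$. For large $n$, every integer vector
$0=x_1<\dots<x_d\le n^{0.51}$ occurs. Put $\xi=\ve x$ and $x'=(-1,x_2,\ldots,x_d)$.
The numbers $\ell_i$ in~\eqref{eq:frob} are $h+d-2-x_i$ for $\la$, and
$n-h+1+x_i'$, in reverse order, for $\bar\la$. The two products of differences therefore
give
$$
\Delta(x)\Delta(x')\,=\,\ve^{-d(d-1)}\,\Delta(\xi)\,\Delta(-\ve,\xi_2,\ldots,\xi_d).
$$
For the factorials we use Stirling's series. Let $A=\tau n$ with $\tau\asymp1$, and let
$v=\chi/\ve+b$, where $b$ is fixed and $\chi\ll n^{0.01}$. Then
$$
\log\frac{(A+v)!}{A!}\,=\,v\log A+\frac{\chi^2}{2\tau}+\ve q_1+\ve^2q_2
+O\bigl(\ve^3(1+|\chi|)^5\bigr),
$$
where $q_1,q_2$ are polynomials in $\chi$ and $1/\tau$, of degrees at most $3$ and $4$
in~$\chi$. Apply this with $A=dh$ and $A=h$ for $\la$, and with $A=d(n-h)$ and $A=n-h$ for
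$\bar\la$. Up to terms independent of $x$, the terms $v\log A$ add up to
$-(\log d)\sum x_i$ for $\la$, and to $(\log d)\sum x_i$ for $\bar\la$, so they cancel.
The quadratic terms add up to $-Q(\xi)/(2t)-Q(\xi)/(2-2t)$. After exponentiating, we
find that $\la$ has probability
\begin{equation}\label{eq:local}
\kappa\,\ve^{d-1}\,e^{-Q(\xi)/(2t(1-t))}\,
\Bigl(\Delta(\xi)^2+\ve p_1+\ve^2p_2+O\bigl(\ve^3(1+|\xi|)^C\bigr)\Bigr).
\end{equation}
Here $\kappa$ depends only on $n$ and $h$, and $p_1,p_2$ are polynomials in $\xi$ whose
coefficients are smooth functions of $t$.

Let $B:=e^{-Q/(2t(1-t))}(\Delta^2+\ve p_1+\ve^2p_2)$, written in the coordinates
$u_i=\xi_{i+1}-\xi_i$, $1\le i<d$. These coordinates range over the positive multiples
of~$\ve$. For a Schwartz function $\varphi$, the Euler--Maclaurin formula reads
$$
\ve\sum_{m\ge1}\varphi(r+\ve m)\,=\,\int_r^\infty
\Bigl(\varphi+\frac\ve2\varphi'+\frac{\ve^2}{12}\varphi''\Bigr)\,+\,O(\ve^3),
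$$
uniformly in $r$. Accordingly, define the smooth function
$$
U(t,r,\ve):=\int_{u_1>r,\ u_2,\ldots,u_{d-1}>0}\ \prod_{i=1}^{d-1}
\Bigl(1+\frac\ve2\,\partial_{u_i}+\frac{\ve^2}{12}\,\partial_{u_i}^2\Bigr)B\ du.
$$
Sum~\eqref{eq:local}, applying the formula in each coordinate. The part of the sum of $B$
with $\xi_d>n^{0.01}$ is negligible by Gaussian decay. For all integers $z\ge0$, we get
$$
\Pb[x_2>z]\,=\,\kappa\,\bigl(U(t,\ve z,\ve)+O(\ve^3)\bigr)+O(n^{-10}).
$$
For $z=0$ the left side equals $1$, and $U(t,0,\ve)\asymp1$ for small $|\ve|$. Hence
$$
G(t,r,\ve)\,:=\,1-U(t,r,\ve)/U(t,0,\ve)
$$
approximates $R_n$ as claimed. The formula for $G(t,r,0)$ follows by rescaling $\xi$ by
$\sqrt{t(1-t)}$. \qed

\subsection{Proof of Lemma~\ref{l:top}}
At the point $(\frac12,\frac\mu2,0)$ we have $G=\frac12$ and $\partial_rG=2F'(\mu)>0$.
Near this point, the equation $G=\frac12$ thus defines a smooth function $r=\rho(t,\ve)$,
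and $\rho(t,0)=\mu\sqrt{t(1-t)}$. For small $|\ve|$, the function $\rho(\cdot,\ve)$ has a
nondegenerate maximum $\rho_*(\ve)$ at a point $t_*(\ve)$. Both depend smoothly on $\ve$,
and $\rho_*(0)=\mu/2$.

Write $1-\rho/\rho_*=(t-t_*)^2E(t,\ve)$, with $E$ smooth and positive, and solve
$s=(t-t_*)\sqrt E$ for $t$. This gives a smooth function $T$ with
\begin{equation}\label{eq:morse}
\rho\bigl(\tfrac12+T(s,\ve),\,\ve\bigr)=\rho_*(\ve)\,(1-s^2),\qquad
T(s,0)=\tfrac12\,s\sqrt{2-s^2}.
\end{equation}
The map $\ve\mapsto u=\ve/\rho_*(\ve)$ has a smooth inverse $\ve(u)$ near $0$. Set
$$
\cN(u):=\rho_*(\ve(u))^{-2},\qquad \Theta(s,u):=\cN(u)\,T(s,\ve(u)).
$$
These functions have the required form, with $a=4/\mu^2$ and $c=a/\sqrt2$.

Let $n,\zeta,w$ be as in the lemma. Put $z=\zeta-w$, $\ve=\ve(1/\zeta)$,
$s=\sqrt{w/\zeta}$ and $t=\frac12+T(s,\ve)$. Then $\rho_*(\ve)=\ve\zeta$, so that
$n=\ve^{-2}$ and $nt=\frac n2+\eta(\zeta,w)$. By~\eqref{eq:morse} we have
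$\rho(t,\ve)=\ve z$, that is, $G(t,\ve z,\ve)=\frac12$. At this point,
$$
\partial_tG\,=\,-\partial_rG\cdot\partial_t\rho\,=\,\frac{2s\rho_*\,\partial_rG}{\partial_sT}
\,=\,\bigl(2\sqrt2\,\mu F'(\mu)+o(1)\bigr)\,s\,=\,\bigl(\gamma_d+o(1)\bigr)\sqrt w\,n^{-1/4},
$$
because $s\le\zeta^{-1/4}$ and $\zeta\sim\frac\mu2\sqrt n$. Let $h$ be an integer nearest
to $nt$. Taylor's formula and Lemma~\ref{l:smooth} give
$$
\bigl|R_n(h,z)-\tfrac12\bigr|\,\le\,|\partial_tG|\,\frac{\|nt\|}n+O(n^{-3/2}),
$$
and~\eqref{eq:top} follows. \qed

\subsection{The phase and its derivatives}\label{ss:phase}
We now prepare the proof of Lemma~\ref{l:sums}. Recall that $Z=W^4$. We treat $y$ and
$\theta$ as real variables on the rectangle $[Z,2Z]\times[0,1]$. Denote by $\cO(H)$ any
function $f$ on this rectangle with
$$
\partial_y^p\partial_\theta^qf\,\ll_{p,q}\,H\,Z^{-p}\,W^{-q}\qquad\text{for all }p,q\ge0.
$$
Clearly $\cO(H)\,\cO(H')=\cO(HH')$. Let $\nu_0(y):=ay^2+\cN'(0)y$ and
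$\eta_j:=\eta(y+\theta,j+\theta)$. We have
\begin{align}
\nu(y+\theta)\,&=\,\nu_0(y)+2ay\theta+\cO(W^2),\label{eq:nu}\\
\eta_j\,&=\,c\,y^{3/2}(j+\theta)^{1/2}+\cO(W^4).\label{eq:eta}
\end{align}
The first formula holds because $\nu(\zeta)-\nu_0(\zeta)$ is a smooth function of
$1/\zeta$. For the second, write $\Theta(s,u)=cs+s^3\Theta_1(s)+u\,\Theta_2(s,u)$ with
smooth $\Theta_1,\Theta_2$. The last two terms contribute $\cO(Z^{1/2}W^{3/2})$ and
$\cO(Z)$ to $\eta_j$. Replacing $(y+\theta)^{3/2}$ by $y^{3/2}$ in the first term costs
$\cO(Z^{1/2}W^{3/2})$.

The set $I$ is the union of $Z$ \emph{blocks} $\zz\cap[\nu(y),\nu(y+1))$, each of length
$\asymp Z$. Within a block, differentiation in $n$ is the operator
$$
\D\,:=\,\frac1{\nu'(y+\theta)}\,\partial_\theta\,=\,\frac{1+\cO(W^{-3})}{2ay}\,\partial_\theta,
$$
by~\eqref{eq:nu}. It takes $\cO(H)$ to $\cO(HW^{-5})$. Hence~\eqref{eq:eta} gives, for each
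fixed $q$,
\begin{equation}\label{eq:Deta}
\D^q\eta_j\,=\,c\,(2a)^{-q}\,y^{3/2-q}\,\partial_\theta^q(j+\theta)^{1/2}+\cO(W^{4-5q}).
\end{equation}

Fix a quadruple $(j_1,j_2,k_1,k_2)$ as in~\eqref{eq:double}, and let $S$ be the
corresponding sum over $n\in I$. Its phase is $\frac12(k_1+k_2)n+\phi$, where
$\phi:=k_1\eta_{j_1}+k_2\eta_{j_2}$. Put
$$
w_i:=j_i+\theta,\qquad g(\theta):=c\,\bigl(k_1w_1^{1/2}+k_2w_2^{1/2}\bigr).
$$
Since $|k_i|\le W$, we have
\begin{equation}\label{eq:Dphi}
\D^q\phi\,=\,(2a)^{-q}\,y^{3/2-q}\,g^{(q)}(\theta)+\cO(W^{5-5q})\,=\,\cO(W^{15/2-5q}).
\end{equation}

We will need the identity
\begin{equation}\label{eq:identity}
3g\,(g'')^3+(g')^3g'''\,=\,\frac{3c^4}{64}\cdot\frac{k_1k_2\,(j_1-j_2)^3}{(w_1w_2)^{5/2}}
\,\Bigl(\frac{k_1^2}{w_1^2}-\frac{k_2^2}{w_2^2}\Bigr).
\end{equation}
To check it, put $b_i=ck_iw_i^{1/2}$, $r_i=1/w_i$ and $m_q=b_1r_1^q+b_2r_2^q$. Then
$g,g',g'',g'''$ equal $m_0,\frac12m_1,-\frac14m_2,\frac38m_3$. So the left side is
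$\frac3{64}(m_1^3m_3-m_0m_2^3)$, and expanding gives
$$
m_1^3m_3-m_0m_2^3\,=\,b_1b_2\,(r_2-r_1)^3\,(b_1^2r_1^3-b_2^2r_2^3).
$$

Let $\omega:=j_1/j_2\in[\frac12,2]$, and define
$$
l_1:=|k_1+\omega^{1/2}k_2|,\qquad l_2:=|k_1+\omega^{3/2}k_2|,\qquad
l_\pm:=|k_1\pm\omega k_2|.
$$
Since $w_1/w_2=\omega+O(1/W)$, replacing $\omega$ by $w_1/w_2$ changes each of these by
$O(1)$. Call the quadruple \emph{regular} if all four numbers are at least $C_0$, a large
constant. For a regular quadruple, put
$$
\La:=l_2\,W^{-7/2},\qquad \Pi:=|k_1k_2|\;l_+l_-\;|j_1-j_2|^3\,W^{-7}.
$$
By~\eqref{eq:Dphi} and~\eqref{eq:identity}, on the whole rectangle we then have
\begin{equation}\label{eq:regular}
|g'|\asymp l_1W^{-1/2},\quad |g''|\asymp l_2W^{-3/2},\quad |\D^2\phi|\asymp\La,\quad
\bigl|3g(g'')^3+(g')^3g'''\bigr|\asymp\Pi.
\end{equation}
Note also that
\begin{equation}\label{eq:sizes}
W^{-7/2}\,\le\,\La\,\ll\,KW^{-7/2}\,\le\,W^{-5/2},\qquad Z\La\ge1,\qquad \Pi\ll1.
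\end{equation}

\subsection{Cancellation between blocks}
The next lemma is the source of the exponent $21/16$.

\begin{lemma}\label{l:blocks}
There is a constant $C_3$ such that $S\ll Z^{3/2}\,\Pi^{-1/6}$ for every regular
quadruple with $\Pi\ge C_3W^{-5/2}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Dphi} and~\eqref{eq:sizes}, we have $\D^3\phi\ll\La/Z$ and
$\D^4\phi\ll\La/Z^2$. So Lemma~\ref{l:vdc}(iii) applies to each block, with an error
$O(W^{7/4})$. We obtain
\begin{equation}\label{eq:dual}
S\,=\,\ee(\pm\tfrac18)\sum_m\ \sum_{y\in A_m\cap\zz}
\frac{\ee(\Psi_m(y))}{|\D^2\phi(y,\theta_m(y))|^{1/2}}\,+\,O(Z^{3/2}).
\end{equation}
Here $m$ ranges over $\zz+\frac12(k_1+k_2)$, and $A_m$ is the set of real $y\in[Z,2Z)$ for
which $\D\phi(y,\theta)=m$ has a solution $\theta=\theta_m(y)\in[0,1]$. The new phase is
$$
\Psi_m(y)\,:=\,\phi(y,\theta_m(y))-m\,\nu(y+\theta_m(y)).
$$
Let $M_m:=|A_m\cap\zz|$. Since $\D\phi\ll W^{5/2}$, only $O(W^{5/2})$ values of $m$ occur,
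all with $m\ll W^{5/2}$. Each block gives $O(1+Z\La)$ terms, so $\sum_mM_m\ll Z^2\La$.

By~\eqref{eq:Dphi} and~\eqref{eq:regular}, neither
$$
\partial_\theta\D\phi=\nu'\,\D^2\phi\qquad\text{nor}\qquad
\partial_y\D\phi=\frac{g'}{4a\,y^{1/2}}+O(W^{-4})
$$
vanishes on the rectangle. Therefore $A_m$ is an interval, and $\theta_m$ is smooth and
monotone on it. The same formulas give $\partial_\theta\D^2\phi\ll\La$ and
$\partial_y\D^2\phi\ll\La/Z$. Hence the weight $|\D^2\phi|^{-1/2}$ in~\eqref{eq:dual} has
size and total variation $O(\La^{-1/2})$ on $A_m$.

It remains to find the size of $\Psi_m'''$. By~\eqref{eq:nu} and~\eqref{eq:Dphi},
$$
f(y,\theta)\,:=\,\phi-m\bigl(\nu(y+\theta)-\nu_0(y)\bigr)
\,=\,y^{3/2}g(\theta)-2amy\theta+\cO(W^5).
$$
On the curve $\theta=\theta_m(y)$ we have $f_\theta=0$ and
$|f_{\theta\theta}|=(\nu')^2|\D^2\phi|\asymp Z^2\La$. Thus
$\theta_m'=-f_{y\theta}/f_{\theta\theta}$. Moreover $\Psi_m=f-m\nu_0$ on this curve, and
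$\nu_0$ is quadratic. Differentiating three times gives
\begin{equation}\label{eq:third}
f_{\theta\theta}^3\,\Psi_m'''\,=\,f_{yyy}f_{\theta\theta}^3
-3f_{yy\theta}f_{y\theta}f_{\theta\theta}^2
+3f_{y\theta\theta}f_{y\theta}^2f_{\theta\theta}
-f_{\theta\theta\theta}f_{y\theta}^3.
\end{equation}
On the curve, \eqref{eq:Dphi} gives $2am=y^{1/2}g'+O(1)$. So the derivatives
in~\eqref{eq:third} have the main terms
\begin{align*}
f_{y\theta}&\approx\tfrac12y^{1/2}g', & f_{\theta\theta}&\approx y^{3/2}g'', &
f_{yyy}&\approx-\tfrac38y^{-3/2}g,\\
f_{yy\theta}&\approx\tfrac34y^{-1/2}g', & f_{y\theta\theta}&\approx\tfrac32y^{1/2}g'', &
f_{\theta\theta\theta}&\approx y^{3/2}g'''.
\end{align*}
More precisely, for $\partial_y^p\partial_\theta^qf$ the main term is
$O(W^{15/2}Z^{-p}W^{-q})$ and the error is $O(W^5Z^{-p}W^{-q})$. Each product
in~\eqref{eq:third} has four factors, with $p=3$ and $q=6$ in total. It therefore equals the
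product of the main terms up to $O(Z^3W^{-5/2})$. The main terms of the two middle products
cancel, and
$$
f_{\theta\theta}^3\,\Psi_m'''\,=\,-\tfrac18\,y^3\,\bigl(3g(g'')^3+(g')^3g'''\bigr)+O(Z^3W^{-5/2}).
$$
If $C_3$ is large enough, then~\eqref{eq:regular} shows that
$|\Psi_m'''|\asymp\La_3:=\Pi\,(Z\La)^{-3}$ on $A_m$.

Now apply Lemma~\ref{l:vdc}(ii) and partial summation to the inner sums
in~\eqref{eq:dual}, and then the Cauchy--Schwarz inequality in $m$:
\begin{align*}
S\,&\ll\,\La^{-1/2}\sum_m\bigl(M_m\La_3^{1/6}+M_m^{1/2}\La_3^{-1/6}\bigr)+Z^{3/2}\\
&\ll\,\La^{-1/2}\Bigl(Z^2\La\,\La_3^{1/6}+(W^{5/2}Z^2\La)^{1/2}\La_3^{-1/6}\Bigr)+Z^{3/2}\\
&=\,Z^{3/2}\Bigl(\Pi^{1/6}+(W^{5/2}\La)^{1/2}\,\Pi^{-1/6}+1\Bigr).
\end{align*}
The result follows from~\eqref{eq:sizes}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:sums}}
By~\eqref{eq:Deta}, we have $|\D^2\eta_j|\asymp W^{-7/2}$. For $0<|k|\le2W$,
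Lemma~\ref{l:vdc}(i) thus bounds the sum of $\ee(kX_j(n))$ over a block by $O(W^{11/4})$.
There are $Z$ blocks, which proves~\eqref{eq:single}. For~\eqref{eq:double}, we divide the
quadruples into three classes.

\smallskip\noindent\emph{Quadruples that are not regular.}
For given $j_1,j_2$, there are $O(K)$ of these. Write $\D^2\phi=\beta\cdot\D^2\eta_{j_1}$.
By~\eqref{eq:Deta},
$$
\beta\,=\,k_1+k_2\,\bigl((w_1/w_2)^{3/2}+\cO(W^{-5/2})\bigr).
$$
We have $\partial_\theta(w_1/w_2)=(j_2-j_1)/w_2^2$ and $k_2\ne0$. So on each block $\beta$
is monotone, with $\beta\ll W$ and $|\D\beta|\gg\sigma:=|j_1-j_2|\,W^{-6}$.

Let $\tau:=\sigma^{2/3}W^{7/6}$. A block contains $O(1+\tau/\sigma)$ integers with
$|\beta|\le\tau$. For each $i\ge0$, the condition $2^i\tau<|\beta|\le2^{i+1}\tau$ defines at
most two intervals, and on them $|\D^2\phi|\asymp2^i\tau W^{-7/2}$. We apply
Lemma~\ref{l:vdc}(i) to these intervals and sum over $i$ with $2^i\tau\ll W$. The sum over
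the block is then
$$
\ll\,1+\tau/\sigma+ZW^{-5/4}+\tau^{-1/2}W^{7/4}\,\ll\,W^{11/4}+W^{19/6}\,|j_1-j_2|^{-1/3}.
$$
Hence this class contributes $\ll ZK\,(W^{19/4}+W^{29/6})\ll ZKW^5=Z^2KW$.

\smallskip
For the other two classes, we use the following bound. For fixed $0<s<\frac13$,
\begin{equation}\label{eq:moment}
\sum_{\text{regular}}\Pi^{-s}\,\ll\,K^2W^2\,(W/K)^{4s}.
\end{equation}
To prove it, fix $j_1,j_2$ and consider the pairs with $M\le\max(|k_1|,|k_2|)<2M$. The four
numbers $|k_1|,|k_2|,l_+,l_-$ are at least $1$. Any two of the underlying linear forms are
independent, uniformly in $\omega$, so at least three of these numbers are $\gg M$. For each
of the four numbers, the sum of its $(-s)$-th powers over these pairs is $O(M^{2-s})$.
Summing over dyadic $M\le K$ gives $\sum(|k_1k_2|\,l_+l_-)^{-s}\ll K^{2-4s}$. Since
$\sum_{j_1\ne j_2}|j_1-j_2|^{-3s}\ll W^{2-3s}$, we obtain~\eqref{eq:moment}.

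\smallskip\noindent\emph{Regular quadruples with $\Pi<C_3W^{-5/2}$.}
By~\eqref{eq:moment} with $s=\frac3{10}$, their number is $\ll W^{-3/4}K^2W^2(W/K)^{6/5}$.
For each of them, Lemma~\ref{l:vdc}(i) and~\eqref{eq:sizes} give
$S\ll Z^2\La^{1/2}\ll Z^2K^{1/2}W^{-7/4}$. So this class contributes
$\ll Z^2K^2(W/K)^{7/10}\le Z^2KW$.

\smallskip\noindent\emph{Regular quadruples with $\Pi\ge C_3W^{-5/2}$.}
By Lemma~\ref{l:blocks} and~\eqref{eq:moment} with $s=\frac16$, this class contributes
$$
\ll\,Z^{3/2}K^2W^2(W/K)^{2/3}\,=\,Z^2K^2(W/K)^{2/3}\,\le\,Z^2KW.
$$
Adding the three contributions proves~\eqref{eq:double}. \qed

\section{Final remarks and open problems}

\subsection{}
Chan, Pak and Panova~\cite[\S5.4]{CPP1} conjectured that $\log\de(P_n)/\log n$ has upper
limit $-\frac54$, and a finite lower limit that is strictly smaller. Theorem~\ref{t:all}
shows that the lower limit is at most $-\frac32$. By Theorem~\ref{t:main}, the value
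$-\frac54$ can be approached only along a set of density zero. Integrating the bound in
Theorem~\ref{t:main} over $V\ll N^{1/16}$ also bounds the mean:
$$
\frac1N\sum_{N<n\le2N}\de(P_{d,n})\,\ll\,N^{-21/16}\log N\qquad(N\ge2).
$$

\subsection{}\label{ss:all-n}
To get $\de(P_n)=o(n^{-5/4})$ for all $n$ from Lemma~\ref{l:top}, one needs, for each
individual $n$, a crossing point at some depth $w$ whose distance from the integers is
$o(w^{-1/2})$. Even square root cancellation in the sums $\sum_j\ee(kX_j(n))$ would not give
this through the Erd\H{o}s--Tur\'an inequality. The situation resembles the classical bound
$O(x^{1/4})$ of Bambah and Chowla~\cite{BC} for gaps between sums of two squares, which also
comes from a single lattice line near the top of a conic.

\subsection{}
We do not expect $21/16$ to be optimal. The level curve crosses about $\sqrt n$ lattice lines,
and a step along a typical line changes $R_n$ by about $1/n$. If the crossing points behaved
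like independent random numbers modulo~$1$, we would have $\de(P_n)=n^{-3/2+o(1)}$ for
almost all~$n$. This is only a heuristic, and we leave it as a conjecture.

\subsection{}
The tools used above are classical. Passing from sums over shapes with $d$ rows to Gaussian
integrals with a Vandermonde factor goes back to Regev~\cite{Reg}. Second moments of lattice
point counts in thin annuli have been studied extensively, see e.g.~\cite{HR}, but there one
averages over a continuous parameter. Our parameter $n$ is an integer, so the second moment
counts integer points near a family of space curves; see~\cite{HS} for the case of one curve.
Lemma~\ref{l:blocks} gains from the sum over this family.

\end{document}
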